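\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\cl}{cl}

\title{Approximating Minimization Diagrams without Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Har-Peled and Kumar showed that the lower envelope of $n$ functions in
$\R^d$ with bounded growth and small sketches can be approximated using
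near linear space and logarithmic query time. We give a short proof of
their theorem. Instead of following the connected components of the
sublevel sets, we evaluate the functions at one median point and recurse
on small cubes around it. The construction is deterministic, and its
space and preprocessing bounds are slightly better than the original ones.
\end{abstract}

\section{Introduction}

Let $\F$ be a set of $n$ functions from $\R^d$ to $[0,\infty)$, where $d$
is a constant. The \emph{minimization diagram} of $\F$ is the function
$\F(q)=\min_{f\in\F}f(q)$. An \emph{approximate nearest neighbor} (ANN)
query specifies a point $q$ and asks for some $h\in\F$ with
$h(q)\le(1+\eps)\F(q)$. We want to answer such queries in logarithmic
time, after near linear preprocessing.

\paragraph{Approximate nearest neighbor.}
When the functions are Euclidean distances to points, this is a classical
problem. Indyk and Motwani \cite{IM98} reduced it to point location among
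balls. Har-Peled \cite{Har01} rounded the balls to quadtree cells and
obtained an approximate Voronoi diagram (AVD) of near linear size. Arya and
Malamatos \cite{AM02} made the size linear.

\paragraph{Generalized distance functions.}
Har-Peled and Kumar \cite{HK13} handled all families that satisfy a few
abstract conditions. These include weighted distances and the scaling
distances of fat bodies, for which the triangle inequality fails. Their
algorithm clusters the functions by the connectivity of their sublevel
sets, splits the cluster hierarchy at a random level, and repeatedly
replaces clusters by sketches. The analysis must control the balance of
the splits, the connectivity of the sketches, and the error that builds up
along the recursion.

Later work improved the bounds for particular families. Abdelkader
\emph{et al.}\ \cite{AAFM19} reduced the space for smooth scaling distances
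and also treated Bregman divergences, leaving efficient construction open.
Gudmundsson \emph{et al.}\ \cite{GSW24} constructed AVDs of optimal size
for multiplicative weights. Both papers rely on structure that the general
conditions do not provide, and we know of no other proof of the general
theorem.

\subsection{Our results}

We prove the main theorem of \cite{HK13} from the same hypotheses; see
Theorem~\ref{thm:main}. The only external tool is point location in a
compressed quadtree. The proof differs from the original in three ways.
\begin{enumerate}[label=(\Alph*),nosep]
\item \textbf{No clustering.} We never compute a connected component or a
  connectivity level. We sketch only functions whose sublevel sets share a
  known point.
\item \textbf{No random splitting.} The recursion is balanced by a
  coordinate-wise median.
\item \textbf{No accumulating error.} Sketches are not passed down the
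  recursion. The total error is four factors of $1+\eps/8$, regardless of
  the depth.
\end{enumerate}

\paragraph{Borrowed ideas.}
Storing rounded sublevel sets for a geometric sequence of levels in one
quadtree is taken from \cite{Har01,HK13}. That a distance function is almost
constant on a cube far from its site underlies \cite{AM02,AAFM19}. Our small
cubes are those of a Whitney decomposition. Lemma~\ref{lem:shift} is the
folklore one-third trick; see Chan \cite{Cha98} for shifted quadtrees in
proximity search. Merging summaries of dyadic blocks goes back to
\cite{BS80,AHV04}, and Lemma~\ref{lem:sites} imitates the closest pair
recursion of \cite{BS76}. To our knowledge, what is new is
Lemma~\ref{lem:pivot} and its use in place of the cluster hierarchy.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} describes the idea and the setting,
Section~\ref{sec:summary} states the theorem, and Section~\ref{sec:build}
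proves it. Section~\ref{sec:concl} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

As in \cite{HK13}, space is scaled so that everything of interest lies in
the unit cube $U=[0,1)^d$. By this we mean that the queries are in $U$ and
that each function attains its minimum in $U$.

\subsection{Informal description of the technique}

Give each function a \emph{site}, a point where it is nearly minimal, and
fix a \emph{pivot} point $o$. Let $f$ be the nearest neighbor of the query
$q$. We compare $f(q)$ with $f(o)$, which is known in advance.
\begin{enumerate}[label=(\Alph*),nosep]
\item If the two values are within a polynomial factor, it is enough to
  have stored the sublevel sets of $f$ at $O(\eps^{-1}\log n)$ levels
  around $f(o)$.
\item If $f(q)$ is much larger, then a sketch can stand in for $f$. Indeed,
  sort the functions by their value at $o$. The sublevel sets of a prefix
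  of this order all contain $o$, so each prefix has a good sketch.
\item If $f(q)$ is much smaller, then $q$ is far closer to the site of $f$
  than $o$ is. So, after a suitable shift, $q$ and this site share a cube
  that is small compared with its distance to $o$. We recurse on such cubes.
  When $o$ is the median of the sites, each of them holds at most half of
  the sites.
\end{enumerate}
A query cannot afford to scan a sketch at every level of the recursion, and
it does not have to. The functions of case (B) are almost constant on a
small cube, so each cube can remember a single one of them.

\subsection{Notations and basic definitions}

Let $f_{\le y}=\{x : f(x)\le y\}$. For $\G\subseteq\F$, let
$\G(x)=\min_{g\in\G}g(x)$ and $\G_{\le y}=\bigcup_{g\in\G}g_{\le y}$. The
\emph{separation} $\sep(f,g)$ is the least $y$ such that $f_{\le y}$ meets
$g_{\le y}$; in particular, $\sep(f,f)=\min f$. The \emph{connectivity
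level} $\cl(\G)$ is the least $y$ such that the sets $g_{\le y}$, for
$g\in\G$, are nonempty and have a connected union. It is $0$ if $|\G|=1$.

A \emph{canonical cube} is a half-open cell of the infinite quadtree of
$U$. Two such cubes are nested or disjoint. We work in the usual real RAM
model for compressed quadtrees, and use the following standard result.

\begin{fact}[{\cite[Chapter 2]{Har11}}]\label{fact:qt}
Given $m$ canonical cubes with real labels, one can build, in
$O(m\log m)$ time, a structure of size $O(m)$ that finds in $O(\log m)$
time a cube of least label among those containing a query point, or reports
that there is none.
\end{fact}

\noindent
(This is point location in the compressed quadtree of the cubes, after
minimum labels are pushed down from the root.)

\subsection{Conditions on the functions}\label{sec:cond}

The hypotheses below are those of \cite[Section 2.3]{HK13}. They involve a
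\emph{growth constant} $\zeta\ge1$ and an integer \emph{sketch constant}
$c\ge1$.
\begin{enumerate}[label=(P\arabic*)]
\item \textbf{Compactness.} All sublevel sets are compact.
\item \textbf{Bounded growth.} Each $f\in\F$ has a growth function
  $\lambda_f$. If $f_{\le y}\neq\emptyset$, then
  $\diam(f_{\le y})\le\zeta\lambda_f(y)$ and, for every $\tau>0$, all points
  within distance $\tau\lambda_f(y)$ of $f_{\le y}$ belong to
  $f_{\le(1+\tau)y}$.
\item \textbf{Sketches.} For every $\delta>0$, each $\G\subseteq\F$ has a
  \emph{$\delta$-sketch}: a set $\Hs\subseteq\G$ of size $O(\delta^{-c})$
  with $\G_{\le y}\subseteq\Hs_{\le(1+\delta)y}$ for all $y\ge y_0$, where
  $y_0=O\bigl(\cl(\G)(|\G|/\delta)^c\bigr)$.
\end{enumerate}
The functions are accessed through the following operations.
\begin{enumerate}[label=(C\arabic*)]
\item The values $f(x)$ and $\lambda_f(y)$ take $O(1)$ time to compute.
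\item For $r>0$, the canonical cubes of side
  $2^{\lfloor\log_2(r/\sqrt d)\rfloor}$ that meet $f_{\le y}$ can be listed
  in time linear in their number.
\item For any $f,g\in\F$, possibly equal, $\sep(f,g)$ takes $O(1)$ time to
  compute.
\item A $\delta$-sketch of $\G$ takes $O(|\G|\delta^{-c})$ time to compute
  \cite[Section 2.3.2]{HK13}.
\end{enumerate}
We also keep three conventions of \cite{HK13}. Nonempty sublevel sets are
connected (Section 2.2.1 there). Distinct functions have positive separation
(Appendix B there). Finally, $\lambda_f(y)>0$ for $y>\min f$, which is
implicit there in the use of $\lambda_f(y)$ as a grid resolution.

\subsubsection{Properties}

Fix $0<\eps\le1$. If $\eps<1/n$, a scan of $\F$ already meets all the bounds
we claim, so assume $\eps\ge1/n$. Put $\delta=\eps/8$, so that
$(1+\delta)^4\le1+\eps\le2$. We need three direct consequences of the
conditions, verified in Appendix~\ref{app:basic}.
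\begin{enumerate}[label=(L\arabic*)]
\item For $y>0$ and $0<\tau\le1$, one can compute in $O(\tau^{-d})$ time a
  \emph{$\tau$-cover} of $f_{\le y}$: a set of $O(\tau^{-d})$ disjoint
  canonical cubes whose union contains $f_{\le y}\cap U$ and is contained in
  $f_{\le(1+\tau)y}$.
\item If $a\ne b$ and $f(a),f(b)\le y$, then
  $f(x)\le\bigl(1+\zeta\norm{x-b}/\norm{a-b}\bigr)\,y$ for all $x$.
\item There is a number $N\ge1$, with $N=O(n^{2c})$, such that the following
  holds. If $g(o)\le t$ for some point $o$ and all $g\in\G$, then a
  $\delta$-sketch $\Hs$ of $\G$ satisfies
  $\Hs(x)\le(1+\delta)\max(\G(x),Nt)$ for all $x$.
\end{enumerate}
Throughout, $M=26\sqrt d\,\zeta^2N/\delta$. Note that $\log M=O(\log n)$.

\section{Summary of results}\label{sec:summary}

\newcommand{\MainStatement}{%
For a set $\F$ of $n$ functions satisfying the conditions of
Section~\ref{sec:cond}, and $0<\eps\le1$, there is a deterministically
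constructed data-structure for $(1+\eps)$-ANN queries with
\begin{enumerate}[label=\textup{(\Alph*)},nosep]
\item query time $O(\log n+\eps^{-c})$,
\item preprocessing time $O(n\eps^{-2c}\log^2n+n\eps^{-d-1}\log^3n)$, and
\item space $O(n\eps^{-c}\log n+n\eps^{-d-1}\log^2n)$.
\end{enumerate}}

\begin{theorem}\label{thm:main}
\MainStatement
\end{theorem}

Theorem 3.1 of \cite{HK13} assumes $c\ge d$. It has the same query time,
preprocessing time $O(n\eps^{-2c}\log^{2c+1}n)$, and space
$O(n\eps^{-d-1-c}\log^2n)$. Since $c\ge d\ge1$ gives $d+1\le2c$ and
$3\le2c+1$, it follows from Theorem~\ref{thm:main}.

\section{Constructing the data-structure}\label{sec:build}

\subsection{Building blocks}

\subsubsection{Sites}

The conditions do not hand us a minimum point of $f$. An approximate one
will do, provided the error is below the scale at which functions interact.

\begin{lemma}\label{lem:sites}
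In $O(n\log^2n)$ time one can compute a number $\eta>0$, and a \emph{site}
$p_f\in U$ for each $f\in\F$, such that
\textup{(i)} no point of $U$ lies in two of the sets $f_{\le2\eta}$, and
\textup{(ii)} $f(p_f)\le2\max(\min f,\eta)$.
\end{lemma}

\begin{proof}
For a single function, take $\eta=1$. Otherwise, split $\F$ into two halves,
recurse, and let $\eta_0$ be the smaller of the two answers. Compute a
$1$-cover of every $f_{\le\eta_0}$. By (i), the cubes of each half are
pairwise disjoint. Intersecting cubes are nested, so by locating the center
of every cube among the cubes of the other half we find all pairs $f,g$
whose covers meet. There are $O(n)$ such pairs, and this takes $O(n\log n)$
time. Let $3\eta$ be the minimum of $\eta_0$ and the separations of these
pairs. If $f_{\le2\eta}$ and $g_{\le2\eta}$ met in $U$, then $f,g$ would be
one of the pairs found and $\sep(f,g)\le2\eta$, a contradiction. This gives
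(i).

With $\eta$ known, let $p_f$ be any point of a $1$-cover of $f_{\le y}$, for
$y=\max(\sep(f,f),\eta)$.
\end{proof}

\subsubsection{Shifted cubes}

For $s\in\{0,1/3\}^d$, an \emph{$s$-cube} is a half-open cell of the
infinite quadtree whose root is $[0,2)^d-s$. This root contains $U$. After
translating and scaling, Fact~\ref{fact:qt} applies to $s$-cubes.

\begin{lemma}\label{lem:shift}
For any $p,q\in U$ there is an $s\in\{0,1/3\}^d$ such that every $s$-cube
containing $p$ but not $q$ has side at most $3\norm{p-q}$.
\end{lemma}

\begin{proof}
Assume $p\ne q$, and let $\ell$ be the least power of two exceeding
$3\norm{p-q}$. If $\ell>1$, any $s$ works. Otherwise $1/\ell$ is an integer
not divisible by $3$, so the sets $\ell\Z$ and $\ell\Z-1/3$ are at distance
at least $\ell/3$. In each coordinate $i$, one of them, $\ell\Z-s_i$,
therefore misses the closed interval between $p_i$ and $q_i$. For this $s$,
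the points share an $s$-cube of side $\ell$, so an $s$-cube containing only
$p$ has side at most $\ell/2\le3\norm{p-q}$.
\end{proof}

\subsubsection{Searching around a pivot}

The next lemma is the only place where sketches are used.

\begin{lemma}\label{lem:pivot}
Let $\G\subseteq\F$ consist of $m$ functions, and let $o$ be a point. In
$O(m\eps^{-2c}\log n)$ time one can build a \emph{pivot structure} of size
$O(m\eps^{-c})$ that, given a point $x$, returns in $O(\log n+\eps^{-c})$
time a function $h\in\G$ with
\begin{equation}\label{eq:pivot}
  \max\bigl(h(x),h(o)\bigr)\le(1+\delta)^2\max\bigl(f(x),Mf(o)\bigr)
  \qquad\text{for all } f\in\G .
\end{equation}
\end{lemma}

\begin{proof}
Order $\G$ as $f_1,\dots,f_m$ so that the values $t_j=f_j(o)$ are
nondecreasing, and let $\G_j=\{f_1,\dots,f_j\}$. Compute a $\delta$-sketch
of every dyadic block $\{f_{a2^k+1},\dots,f_{(a+1)2^k}\}$. Each $\G_j$ is a
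union of $O(\log n)$ blocks. Let $\Hs_j$ be a $\delta$-sketch of the union
of their sketches. By (C4), all this takes $O(m\eps^{-2c}\log n)$ time. All
the sets sketched on the way to $\Hs_j$ are subsets of $\G_j$, so two
applications of (L3) give
\begin{equation}\label{eq:prefix}
  \Hs_j(x)\le(1+\delta)^2\max\bigl(\G_j(x),Nt_j\bigr)
  \qquad\text{for all } x.
\end{equation}
We store only the sets $\Hs_j$ and the radii
$R_j=\zeta\max_{h\in\Hs_j}\lambda_h(2Nt_j)$. Set $R_0=-1$,
$R_{m+1}=\infty$, and $\Hs_0=\Hs_{m+1}=\emptyset$.

Given $x$, find by binary search a $j$ with $R_j<\norm{x-o}\le R_{j+1}$.
(Bisection finds such an index even if the radii are not sorted.) Return the
$h\in\Hs_j\cup\Hs_{j+1}$ that minimizes $\max(h(x),h(o))$. It remains to
exhibit, for each $f=f_i$, a member of this set that satisfies
\eqref{eq:pivot}.

Suppose $i\le j$. For each $h\in\Hs_j$, the set $h_{\le2Nt_j}$ contains $o$
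and has diameter at most $R_j$, so it misses $x$. Thus $\Hs_j(x)>2Nt_j$, and
\eqref{eq:prefix} forces
$\Hs_j(x)\le(1+\delta)^2\G_j(x)\le(1+\delta)^2f(x)$. The function $h$
attaining $\Hs_j(x)$ works, since $h(o)\le t_j\le h(x)$.

Suppose $i>j$, and let $h\in\Hs_{j+1}$ attain $R_{j+1}$. Then
$h(o)\le t_{j+1}$ and $\norm{x-o}\le\zeta\lambda_h(2Nt_{j+1})$. By (P2),
both $h(x)$ and $h(o)$ are at most
$(1+\zeta)2Nt_{j+1}\le Mt_i=Mf(o)$.
\end{proof}

\subsubsection{Small cubes}

An $s$-cube $Q$ is \emph{small} for a point $o\in U$ if
$\diam(Q)\le(\delta/\zeta)\dist(o,Q)$. In this case, (L2) with $a=o$ and
$b=x$ shows that every $f\in\F$ satisfies
\begin{equation}\label{eq:flat}
  f(x')\le(1+\delta)\max\bigl(f(x),f(o)\bigr)
  \qquad\text{for all } x,x'\in Q.
\end{equation}
Every point $p\in U\setminus\{o\}$ lies in a unique maximal small $s$-cube
$Q$. Its quadtree parent $Q'$ is not small, and so
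\begin{equation}\label{eq:large}
  \norm{p-o}\le\dist(o,Q')+\diam(Q')\le(\zeta/\delta+1)\diam(Q')
  \le(4\zeta/\delta)\diam(Q).
\end{equation}
Hence $\diam(Q)=\Theta(\delta\norm{p-o})$, and $Q$ can be found in $O(1)$
time.

\subsection{The search procedure}

\paragraph{The trees.}
For each $s\in\{0,1/3\}^d$ we build a tree $T_s$. A node $v$ has an $s$-cube
$Q_v$, starting with $[0,2)^d-s$ at the root, and a set
$\F_v=\{f\in\F : p_f\in Q_v\}$. Its pivot $o_v\in Q_v$ is the
coordinate-wise median of the sites of $\F_v$, and it stores the pivot
structure of $\F_v$ and $o_v$. The children of $v$ are the maximal
$s$-cubes, small for $o_v$, that contain a site of $\F_v$. They are disjoint
proper subcubes of $Q_v$, and they contain every site of $\F_v$ that differs
from $o_v$. Each child $w$ stores a \emph{representative} $h_w$, which is
the answer of the pivot structure of $v$ for the center of $Q_w$. We store
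the cubes of $T_s$, labeled by their sides, using Fact~\ref{fact:qt}.

Since $Q_w$ misses $o_v$, it lies strictly on one side of $o_v$ in some
coordinate. Thus $|\F_w|\le|\F_v|/2$, and $T_s$ has depth at most
$\log_2n$. In particular, over all the trees,
\begin{equation}\label{eq:total}
  \textstyle\sum_v|\F_v|=O(n\log n).
\end{equation}

\paragraph{The table.}
For every node $v$ of every tree, and every $f\in\F_v$ with $f(o_v)>0$,
consider the levels
\[
  z=(1+\delta)^if(o_v)/M,\qquad i=0,1,\dots,\lceil\log_{1+\delta}M^2\rceil .
\]
For each of them compute a $\delta$-cover of $f_{\le z}$, label its cubes
with $z$, and attach $f$ to them. All these cubes go into a single structure
of Fact~\ref{fact:qt}, which we call the \emph{table}.

\paragraph{The query.}
Given $q$, collect the following candidates, and return one with the least
value at $q$.
\begin{enumerate}[label=(\Alph*),nosep]
\item The function attached to the cube that the table finds for $q$, if any.
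\item For each $s$, the answer for $q$ of the pivot structure at the deepest
  node of $T_s$ whose cube contains $q$.
\item For each $s$, the representatives on the path from that node to the
  root.
\end{enumerate}

\begin{lemma}\label{lem:correct}
The returned function has value at most $(1+\eps)\F(q)$ at $q$.
\end{lemma}

\begin{proof}
Let $f$ attain $\F(q)$, and put $p=p_f$ and $y=\max(f(q),\eta)$. By
Lemma~\ref{lem:sites}(ii), $f(p)\le2y$. It suffices to find a candidate $h$
with $h(q)\le(1+\delta)^4y$. Indeed, if $y=f(q)$ this is the claim. If
$y=\eta$, then $f(q)\le h(q)\le2\eta$, so $h=f$ by
Lemma~\ref{lem:sites}(i).

Choose $s$ for $p$ and $q$ by Lemma~\ref{lem:shift}. Let $v$ be the deepest
node of $T_s$ whose cube contains both points, and let $o=o_v$. Then
$f\in\F_v$, and we claim that $f(o)\le My$. This is clear if $p=o$.
Otherwise $p$ lies in a child cube, and this cube misses $q$, so its
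diameter is at most $3\sqrt d\,\norm{p-q}$. By \eqref{eq:large},
$\norm{p-o}\le(12\sqrt d\,\zeta/\delta)\norm{p-q}$. Now (L2), with $a=q$ and
$b=p$, gives
\[
  f(o)\le\bigl(1+12\sqrt d\,\zeta^2/\delta\bigr)\,2y\le My .
\]
There are three cases, one for each kind of candidate.
\begin{enumerate}[label=(\Alph*)]
\item \emph{$y\le Mf(o)$.} Then $f(o)/M\le y\le Mf(o)$, so the table holds a
  cover of $f_{\le z}$ for some $z\in[y,(1+\delta)y]$, and this cover
  contains $q$. The table thus finds a cube of label at most $z$, and its
  function $h$ has $h(q)\le(1+\delta)z\le(1+\delta)^2y$.
\item \emph{$y>Mf(o)$, and no child of $v$ contains $q$.} Then the query uses
  the pivot structure of $v$, whose answer has $h(q)\le(1+\delta)^2y$ by
  \eqref{eq:pivot}.
\item \emph{$y>Mf(o)$, and $q\in Q_w$ for a child $w$ of $v$.} Let $x$ be the
  center of $Q_w$, and let $h=h_w$. By \eqref{eq:flat},
  $f(x)\le(1+\delta)y$. By \eqref{eq:pivot},
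  $\max(h(x),h(o))\le(1+\delta)^3y$. By \eqref{eq:flat} again,
  $h(q)\le(1+\delta)^4y$. \qedhere
\end{enumerate}
\end{proof}

\subsection{The result}

\noindent\textbf{Restatement of Theorem~\ref{thm:main}.}
{\itshape\MainStatement}

\begin{proof}
Correctness is Lemma~\ref{lem:correct}. By \eqref{eq:total} and (L1), the
table has $O(n\log n\cdot\eps^{-1}\log n\cdot\eps^{-d})$ cubes. This is
polynomial in $n$, so the table is built in $O(n\eps^{-d-1}\log^3n)$ time
and searched in $O(\log n)$ time.

The sites take $O(n\log^2n)$ time. The pivot and the children of a node $v$
are found by sorting, in $O(|\F_v|\log n)$ time. By \eqref{eq:total} and
Lemma~\ref{lem:pivot}, the trees, with their pivot structures, their
representatives (one pivot query each) and their point location structures,
take $O(n\eps^{-2c}\log^2n)$ time and $O(n\eps^{-c}\log n)$ space.

A query performs $2^d+1$ point locations and $2^d$ pivot queries, and
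evaluates $O(\log n)$ candidates. This takes $O(\log n+\eps^{-c})$ time.
\end{proof}

\section{Conclusions}\label{sec:concl}

We showed that generalized proximity search can be solved by comparing each
function with its values at $O(\log n)$ pivots. The proof needs sketches only
for functions whose sublevel sets have a point in common. We end with two
questions.
\begin{enumerate}[label=(\Alph*),nosep]
\item Har-Peled and Kumar also convert their search structure into an AVD
  \cite[Corollary 3.2]{HK13}, a step we have not treated. Is there an equally
  short route to that corollary?
\item One logarithmic factor in our space bound comes from the depth of the
  trees, and the other from $\log M$. Can either be removed under the general
  conditions?
\end{enumerate}

\begin{thebibliography}{AAFM19}\small

\bibitem[AAFM19]{AAFM19}
A.~Abdelkader, S.~Arya, G.~D. da~Fonseca, and D.~M. Mount.
Approximate nearest neighbor searching with non-Euclidean and weighted
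distances. In \emph{Proc.\ 30th SODA}, pages 355--372, 2019.
Full version: arXiv:2306.15621.

\bibitem[AHV04]{AHV04}
P.~K. Agarwal, S.~Har-Peled, and K.~R. Varadarajan.
Approximating extent measures of points.
\emph{J.~ACM}, 51(4):606--635, 2004.

\bibitem[AM02]{AM02}
S.~Arya and T.~Malamatos.
Linear-size approximate Voronoi diagrams.
In \emph{Proc.\ 13th SODA}, pages 147--155, 2002.

\bibitem[BS76]{BS76}
J.~L. Bentley and M.~I. Shamos.
Divide-and-conquer in multidimensional space.
In \emph{Proc.\ 8th STOC}, pages 220--230, 1976.

\bibitem[BS80]{BS80}
J.~L. Bentley and J.~B. Saxe.
Decomposable searching problems I: Static-to-dynamic transformation.
\emph{J.~Algorithms}, 1(4):301--358, 1980.

\bibitem[Cha98]{Cha98}
T.~M. Chan.
Approximate nearest neighbor queries revisited.
\emph{Discrete Comput.\ Geom.}, 20(3):359--373, 1998.

\bibitem[GSW24]{GSW24}
J.~Gudmundsson, M.~P. Seybold, and S.~Wong.
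Approximating multiplicatively weighted Voronoi diagrams: Efficient
construction with linear size.
In \emph{Proc.\ 40th SoCG}, 2024. arXiv:2112.12350.

\bibitem[Har01]{Har01}
S.~Har-Peled.
A replacement for Voronoi diagrams of near linear size.
In \emph{Proc.\ 42nd FOCS}, pages 94--103, 2001.

\bibitem[Har11]{Har11}
S.~Har-Peled.
\emph{Geometric Approximation Algorithms}.
American Mathematical Society, 2011.

\bibitem[HK13]{HK13}
S.~Har-Peled and N.~Kumar.
Approximating minimization diagrams and generalized proximity search.
arXiv:1304.0393, April 2013. Also in \emph{Proc.\ FOCS 2013} and
\emph{SIAM J.\ Comput.}, 44(4):944--974, 2015.
Our references are to the arXiv version.

\bibitem[IM98]{IM98}
P.~Indyk and R.~Motwani.
Approximate nearest neighbors: Towards removing the curse of dimensionality.
In \emph{Proc.\ 30th STOC}, pages 604--613, 1998.

\end{thebibliography}

\appendix
\section{Basic properties of the functions}\label{app:basic}

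\begin{proof}[Proof of \textup{(L1)}]
If $y<\sep(f,f)$, return no cubes. Otherwise let $y'=(1+\tau/3)y>\min f$,
and apply (C2) to $f_{\le y'}$ with $r=\min(1,\tau\lambda_f(y')/3)>0$. The
cubes cover $f_{\le y}\cap U$, and their diameter is in $(r/2,r]$. By (P2),
$f$ is at most $(1+\tau/3)y'\le(1+\tau)y$ on them. There are $O(\tau^{-d})$
of them, because they lie in $U$ and meet a set of diameter at most
$\zeta\lambda_f(y')$.
\end{proof}

\begin{proof}[Proof of \textup{(L2)}]
We have $\norm{a-b}\le\diam(f_{\le y})\le\zeta\lambda_f(y)$. So, for
$\tau=\zeta\norm{x-b}/\norm{a-b}$, the point $x$ is within distance
$\tau\lambda_f(y)$ of $b\in f_{\le y}$. If $x\ne b$, apply (P2); the case
$x=b$ is trivial.
\end{proof}

\begin{proof}[Proof of \textup{(L3)}]
The sets $g_{\le t}$ are connected and all contain $o$, so $\cl(\G)\le t$.
Since $|\G|/\delta\le8n^2$, the threshold in (P3) satisfies $y_0\le Nt$ for a
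suitable $N=O(n^{2c})$. Taking $y=\max(\G(x),Nt)$, we get
$x\in\G_{\le y}\subseteq\Hs_{\le(1+\delta)y}$.
\end{proof}

\end{document}
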